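\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pr}{{\mathbb P^r}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\stack}{\Mb_{0,n}(\pr,d)}
\newcommand{\Yb}{\overline{\mathcal Y}_{\Gamma}}
\newcommand{\Yt}{\widetilde{\mathcal Y}_{\Gamma}}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Tautological Classes via Polynomial Coordinates]{Tautological Classes on the Spaces of Stable Maps to $\mathbb P^r$ via Polynomial Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{O1}, Oprea proved that the rational Chow rings of the spaces of genus zero stable maps to $\pr$ are tautological. His argument passes through a Bia{\l}ynicki-Birula theorem for stacks, the recursive structure of relative stable maps, and Grothendieck-Riemann-Roch. This note gives a direct proof, obtained by writing the maps in each boundary stratum as polynomials.

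Let $\stack$ be the stack of $n$-pointed stable maps of genus $0$ and degree $d$. Three kinds of morphisms enter the statement:
\begin{itemize}
\item the evaluations $ev_i:\stack\to\pr$;
\item the morphisms $\pi$ which forget markings;
\item the morphisms which glue two maps at a pair of markings,
$$gl:\Mb_{0,n_1+1}(\pr,d_1)\times_{\pr}\Mb_{0,n_2+1}(\pr,d_2)\to\Mb_{0,n_1+n_2}(\pr,d_1+d_2),$$
with any labeling of the remaining markings.
\end{itemize}

\begin{definition}
The tautological rings $R^{\star}(\stack)\subset A^{\star}(\stack)$ form the smallest system of $\mathbb Q$-subalgebras which contains the pullbacks by the $ev_i$ of all classes on $\pr$, and which contains $\pi_{\star}a$ and $gl_{\star}(pr_1^{\star}a\cdot pr_2^{\star}b)$ whenever it contains $a$ and $b$.
\end{definition}

\begin{thm}[Oprea]
$R^{\star}(\stack)=A^{\star}(\stack)$ for all $n,r,d$.
\end{thm}

The idea is the following. Root the dual tree of a stable map at the first marking. Choose a vector over the image of that marking, and on each component choose a coordinate whose pole faces the root. The map then has a {\it unique} expression as one vector-valued polynomial per component, each leading coefficient being the value of the preceding polynomial at the node. These choices therefore turn a stratum into an open subset of affine space. Undoing them introduces only one evaluation class and some cotangent classes, and excision finishes the proof.

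The closest earlier argument is Oprea's proof of the cohomological statement for flag varieties \cite{O2}. It also works with dual graphs, and it treats the open stratum by frame bundles and equivariant methods, extending \cite{P}. The fibered products in the boundary are handled there only in cohomology, and the passage to Chow groups relies on \cite{O1}. Proposition \ref{coordinates} below, the one step in our proof of the theorem for which we know no reference, treats these fibered products and the open stratum at once. A different route is that of Musta\c{t}\v{a} and Musta\c{t}\v{a} \cite{MM1}, \cite{MM2}, who construct a sequence of intermediate moduli spaces and obtain much more, including the relations. Excision along dual graphs was used by Bae and Schmitt for prestable curves \cite{BS}. Song applies this stratification, together with weights, to maps of genus one, and announces a similar study of cohomology in genus zero \cite{So}.

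Oprea deduces the theorem from a more detailed result, which we also prove in full. Let $\mathbb C^{\star}$ act on $\pr$ by
$$t\cdot[X_0:X_1:\ldots:X_r]=[X_0:tX_1:\ldots:tX_r].$$
The fixed points are $p=[1:0:\ldots:0]$ and the points of $H=\{X_0=0\}$. The fixed components $\F_\Gamma$ of $\stack$ are indexed by decorated trees $\Gamma$ with vertices labeled $p$ or $H$. These trees, and the associated fibered products $\Yb$ of Gathmann and Kontsevich-Manin spaces, are recalled in section \ref{graph}.

\begin{theorem}[Oprea]\label{main}
There is a partition of $\stack$ into locally closed substacks $\F_\Gamma^+$, and the following statements hold.
\begin{itemize}
\item[(1)] $\F_\Gamma^+$ contains $\F_\Gamma$, and $f\mapsto\lim_{t\to0}t\cdot f$ is given by a morphism $\F_\Gamma^+\to\F_\Gamma$. The induced partition of the coarse space is its plus Bia{\l}ynicki-Birula decomposition.
\item[(2)] For a suitable partial order, $\overline{\F_\Gamma^+}\subset\bigcup_{\Gamma'\leq\Gamma}\F_{\Gamma'}^+$.
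\item[(3)] $\overline{\F_\Gamma^+}$ is the image of $\Yb$ under gluing and forgetting.
\item[(4)] $\F_\Gamma^+$ has codimension $d+\mathfrak s-\mathfrak u$. Here $\mathfrak s$ counts the $H$-vertices of positive degree or valency at least $3$, and $\mathfrak u$ counts those of degree $0$ and valency $1$.
\item[(5)] The cycle map $A^{\star}(\stack)\to H^{\star}(\stack)$ is an isomorphism.
\item[(6)] Each $A_{\star}(\F_\Gamma)$ has a spanning set of integral substacks $\xi$ with the following properties. The closures $\overline{\xi^+}$ of the loci flowing into them, taken over all $\Gamma$, span $A_{\star}(\stack)$. Each $\overline{\xi^+}$ is the image of a fibered product of Gathmann spaces and of substacks, with tautological classes, of spaces of stable maps to $H$. Recursively, it is the image of a fibered product of Gathmann and Kontsevich-Manin spaces whose targets are linear subspaces of $\pr$.
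\item[(7)] Every class in $A^{\star}(\stack)$ is tautological.
\end{itemize}
\end{theorem}

Section 1 contains two elementary lemmas and recalls Gathmann's spaces. Section 2 proves the unnumbered theorem, which is item (7), together with item (5); it uses neither the torus nor Gathmann's spaces. Section 3 constructs the cells directly, without the general decomposition theorems of \cite{O1} or \cite{AHR}. Section 4 proves item (6).

\medskip
{\bf Conventions.} We work over $\mathbb C$, with rational coefficients. Apart from the stack of prestable curves, which appears once, stacks are separated, Deligne-Mumford and of finite type. We use the formal properties of their Chow groups \cite{V}, \cite{Kr}: excision, homotopy invariance for vector bundles, Gysin maps, and the surjectivity of pushforward by proper surjections. In section 4 we also use that the Chow ring of a smooth stack is the operational Chow ring of its coarse space \cite[\S 6]{V}. When nonempty, $\stack$ is smooth, proper and irreducible of dimension $(r+1)d+r+n-3$, its coarse space is projective, and its universal curve is $\Mb_{0,n+1}(\pr,d)$; see \cite{BM}, \cite{FP}, \cite{KP}.

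\section{Preliminaries.}

This section records the general facts used later. Only the first subsection is needed for section 2.

\subsection{Two lemmas.} The first is a standard form of excision.

\begin{lemma}\label{excision}
Let $\mathcal E$ be a vector bundle on a smooth stack $\X$, with surjections onto line bundles $L_1,\ldots,L_m$. Let $U\subset\mathcal E$ consist of the vectors with nonzero image in every $L_i$. If $U$ is isomorphic to an open subscheme of an affine space, then the classes $c_1(L_i)$ generate the ring $A^{\star}(\X)$.
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of $\mathcal E\to L_i$. For $k>0$ we have $A^k(U)=0$, so $\bigoplus_iA^{k-1}(K_i)\to A^k(\mathcal E)$ is onto. By homotopy invariance, this says that
$$A^k(\X)=\sum_i c_1(L_i)\cdot A^{k-1}(\X).$$
Finally $A^0(\X)=\mathbb Q$, since $U$ is irreducible and dense in $\mathcal E$.
\end{proof}

The second is familiar from the computation of Betti numbers by sums over trees \cite{Ma}, \cite{GP}. Let $(P,G)$ be either $(\pr,GL_{r+1})$ or $(H,GL_r)$. In the latter case $G$ also acts on $\pr$, through the coordinates $X_1,\ldots,X_r$.

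\begin{lemma}\label{homogeneous}
Every $G$-equivariant morphism $\X\to P$ is Zariski locally a product. Hence, for two such morphisms, $\X\times_P\X'$ has dimension $\dim\X+\dim\X'-\dim P$, and it is smooth, respectively integral, if both $\X$ and $\X'$ are.
\end{lemma}

\begin{proof}
Fix $o\in P$. The orbit map $G\to P$ has Zariski local sections $g:U\to G$, and $(u,x)\mapsto g(u)x$ identifies $U\times\X_o$ with $\X|_U$. Thus $\X\times_P\X'$ is covered by the mutually intersecting open substacks $U\times\X_o\times\X'_o$, and the claims follow.
\end{proof}

Since $\X\times_P\X'$ carries the diagonal action, the lemma applies, one edge at a time, to fibered products along any tree.

\subsection{Maps with prescribed contact.}\label{gathmann}
Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be nonnegative integers with sum $d$. The Gathmann space $\Mb^H_\alpha\subset\stack$ consists of the maps such that $f(x_i)\in H$ whenever $\alpha_i>0$, and
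$$f^{\star}H=\sum\alpha_ix_i\quad\text{in }A_0(f^{-1}(H)).$$
In particular, each isolated point of $f^{-1}(H)$ is a marking with $\alpha_i>0$. We quote one result: {\it this locus is closed and irreducible} \cite[Proposition 1.14]{G}. It is given the reduced structure.

Let $\Mt^H_\alpha$ be the open substack where no component maps into $H$. Here $f^{\star}H=\sum\alpha_ix_i$ as divisors on each fiber, hence on the universal curve, the base being reduced. A map with this property is uniquely of the form $[1:s_1:\ldots:s_r]$ with $s_k\in H^0(C,\cO(\sum\alpha_ix_i))$. Since $H^1(C,\cO(\sum\alpha_ix_i))=0$ in genus $0$, this exhibits $\Mt^H_\alpha$ as an open substack of a vector bundle of rank $r(d+1)$ over the stack of $n$-pointed prestable curves. So $\Mt^H_\alpha$ is smooth of dimension $rd+r+n-3$.

\section{The generators of the Chow groups.}

In this section we put coordinates on the strata and deduce items (7) and (5). We allow $r=0$, so that the spaces $\Mb_{0,n}$ are included.

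\subsection{Coordinates on a stratum.}
Assume $n\geq1$, and let $\tau$ be the dual tree of a map in $\stack$. There are finitely many such trees. A vertex $v$ has degree $d_v$ and valency $n(v)$, legs included. Let $\Mb_\tau$ be the fibered product over $\pr$ of the spaces $\Mb_{0,n(v)}(\pr,d_v)$ along the edges of $\tau$. It is smooth by lemma \ref{homogeneous}, and gluing gives a finite morphism
$$\iota_\tau:\Mb_\tau\to\stack.$$
A point of $\Mb_\tau$ is a collection of maps $f_v:C_v\to\pr$. Let $\mathcal M_\tau$ be the open substack where all the $C_v$ are smooth.

Call the vertex carrying the first marking the root. Each $C_v$ has a distinguished special point $\infty_v$: the first marking if $v$ is the root, and otherwise the node leading to the root. Let $\psi_v$ be the cotangent class at $\infty_v$, and let $h=ev_1^{\star}c_1(\cO(1))$.

\begin{proposition}\label{coordinates}
The ring $A^{\star}(\mathcal M_\tau)$ is generated by $h$ and the $\psi_v$.
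\end{proposition}

\begin{proof}
Let $\mathcal E_v$ be the rank $2$ bundle on $\mathcal M_\tau$ with fiber $H^0(C_v,\cO(\infty_v))$. Its quotient by the constants is the tangent line at $\infty_v$. Thus
$$\mathcal E=ev_1^{\star}\cO(-1)\oplus\bigoplus_v\mathcal E_v$$
surjects onto line bundles with classes $-h$ and $-\psi_v$. The open substack $U\subset\mathcal E$ of lemma \ref{excision} parametrizes points of $\mathcal M_\tau$ together with
\begin{itemize}
\item a nonzero vector $a\in\mathbb A^{r+1}$ over the image of the first marking;
\item for each $v$, a coordinate $z:C_v\xrightarrow{\sim}\mathbb P^1$ with pole at $\infty_v$.
\end{itemize}
We must show that $U$ is open in an affine space.

Over any base scheme $S$, a map $f:\mathbb P^1_S\to\pr$ of degree $e$ and a nowhere zero vector over $f(\infty)$ determine a unique polynomial of degree $e$, with coefficients in $\cO_S^{r+1}$, which represents $f$ and has this vector as leading coefficient. Indeed, the polynomials representing $f$ are the trivializations of $f^{\star}\cO(-1)\otimes\cO(e)$. This line bundle has degree $0$ on the fibers, so it is pulled back from $S$, and its trivializations correspond bijectively to their values at $\infty$. (This is the classical description of based maps, as in \cite{Se}.)

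Apply this to the components in turn, moving away from the root. Write $c_x\in\mathbb A^1$ for the coordinate of a special point $x\neq\infty_v$ of $C_v$. We find that the $f_v$ are represented by unique polynomials
$$P_v(z)=a_vz^{d_v}+\sum_{i<d_v}b_{v,i}z^i$$
such that
\begin{equation}\label{recursion}
a_{\rm root}=a,\qquad a_{v'}=P_v(c_x)\ \text{ if $\infty_{v'}$ is glued to $x\in C_v$.}
\end{equation}
This defines a morphism from $U$ to the affine space with coordinates $(a,b_{v,i},c_x)$.

Conversely, these coordinates determine all the $P_v$ through \eqref{recursion}. Impose the open conditions that the $c_x$ on each component be distinct, and that each $P_v$, viewed as a form of degree $d_v$, have no zero on $\mathbb P^1$. Then the $P_v$ define maps which agree at the nodes by \eqref{recursion}, and we obtain a point of $U$. The two constructions are inverse to each other over every base $S$.
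\end{proof}

\subsection{Passing to the compactification.}

\begin{proposition}\label{generators}
For $n\geq1$, the group $A^{\star}(\stack)$ is spanned by the classes
\begin{equation}\label{decorated}
\iota_{\tau\star}\Big(h^k\prod_v\psi_v^{k_v}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be an integral closed substack whose general point has dual tree $\tau$. We use descending induction on the number of edges of $\tau$. Since $Z$ lies in the image of $\iota_\tau$, we have $[Z]=\iota_{\tau\star}\gamma$ for some class $\gamma$. By proposition \ref{coordinates} and excision, $\gamma$ is a polynomial in $h$ and the $\psi_v$ plus a cycle supported on $\Mb_\tau\setminus\mathcal M_\tau$. The image of this cycle consists of maps with more nodes, so the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of item (7)]
Cotangent classes are tautological for the usual reason. The $i$th section of the universal curve is the gluing morphism which attaches $\Mb_{0,3}(\pr,0)$ at the $i$th marking. So its class $D$ is tautological, and $\psi_i=-\pi_{\star}(D^2)$.

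Next, if $a$ is a product of tautological classes pulled back from the factors of $\Mb_\tau$, then $\iota_{\tau\star}a$ is tautological. This is clear if $\tau$ has no edges. Otherwise cut an edge, and write $\Mb_\tau=\Mb_{\tau'}\times_\pr\Mb_{\tau''}$ and $a=a'a''$ accordingly. Evaluation maps are flat by lemma \ref{homogeneous}, so restriction from a product to a fibered product is the Gysin map of the diagonal of $\pr$. This commutes with proper pushforward. Hence
$$\iota_{\tau\star}a=gl_{\star}\big(pr_1^{\star}\iota_{\tau'\star}a'\cdot pr_2^{\star}\iota_{\tau''\star}a''\big),$$
and we conclude by induction on the number of edges.

The classes \eqref{decorated} are therefore tautological, which settles the case $n\geq1$. For $n=0$, every class is pushed forward by the proper surjection $\pi:\Mb_{0,1}(\pr,d)\to\Mb_{0,0}(\pr,d)$.
\end{proof}

\subsection{Comparison with cohomology.}

\begin{corollary}\label{kunneth}
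The Chow groups of a finite product of spaces $\Mb_{0,n_i}(\mathbb P^{r_i},d_i)$ are spanned by exterior products of classes on the factors.
\end{corollary}

\begin{proof}
Pushing forward by forgetful maps, we may assume that all $n_i\geq1$. A product of the schemes $U$ above is again open in an affine space. By lemma \ref{excision}, the Chow ring of $\prod\mathcal M_{\tau_i}$ is generated by the classes $h$ and $\psi_v$ of the factors. Now repeat the proof of proposition \ref{generators}, with induction on the total number of edges.
\end{proof}

\begin{proof}[Proof of item (5)]
We use the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}; see also \cite[Lemma 3.11]{CL}. By the corollary, the class of the diagonal of $\stack$ is $\sum a_i\times b_i$ for some Chow classes $a_i,b_i$. The diagonal acts as the identity correspondence, so
$$x=\sum_i\Big(\int x\cdot a_i\Big)\,b_i$$
both for cohomology classes and for Chow classes $x$. The first case shows that the cycle map is surjective, and the second that it is injective.
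\end{proof}

\section{The plus cells.}

In this section $r\geq1$ and we prove items (1)--(4). The trees, the fibered products and the shape of the limits are those of \cite{O1}. We take the description of the cells found there as their definition, and check afterwards that they are the attracting sets.

\subsection{The position of a map relative to $H$.}\label{graph}
Every stable map $f:C\to\pr$, fixed or not, determines a decorated tree $\Gamma(f)$.
\begin{itemize}
\item The $H$-vertices $w$ are the connected components $C_w$ of $f^{-1}(H)$. They carry the degrees $d_w=\deg f|_{C_w}$.
\item The $p$-vertices $v$ are the connected components of $C\setminus f^{-1}(H)$. Their closures are denoted $C_v$.
\item An edge $e$ joins $v$ to $w$ if $C_v$ meets $C_w$. The intersection is a single point $x_e$, smooth on $C_v$. The edge carries the contact order $d_e$ of $f|_{C_v}$ with $H$ at $x_e$.
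\item Each marking gives a leg at the vertex whose connected component contains it.
\end{itemize}
For a fixed map this is the usual localization graph. From now on $\Gamma$ is one of the finitely many trees which arise in this way.

By stability, $C_w$ is a curve exactly when $d_w>0$ or $n(w)\geq3$. These $\mathfrak s$ vertices are called stable. For an unstable $w$, the point $C_w$ is a node, a marking, or an unmarked smooth point; the last case occurs $\mathfrak u$ times. Let $\alpha_v$ assign $d_e$ to each edge $e$ at $v$ and $0$ to each leg at $v$, and let $d_v$ be the sum of these numbers.

For $k=1,2$, interpret $\Mb_{0,k}(H,0)$ as $H$ and $\Mb_{0,k}$ as a point. Let
$$\Yb\subset\prod_v\Mb^H_{\alpha_v}\times\prod_w\Mb_{0,n(w)}(H,d_w)$$
be the fibered product over $H$ along the edges of $\Gamma$, and let $\Yt$ be the open substack obtained by using the $\Mt^H_{\alpha_v}$. By lemma \ref{homogeneous} and section \ref{gathmann}, $\Yb$ is proper and integral, and $\Yt$ is smooth. Gluing the pieces, and then forgetting the $\mathfrak u$ points which are neither nodes nor original markings, gives
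$$j:\Yb\to\Mb_{0,n+\mathfrak u}(\pr,d)\to\stack.$$
A point of $\Yt$ is the same as a stable map $f$ with an isomorphism $\Gamma(f)\cong\Gamma$. We define
$$\F_\Gamma^+=\{f:\Gamma(f)\cong\Gamma\}=j(\Yt).$$
These sets partition $\stack$.

\subsection{The closures of the cells.}
Put
$$\ell(\Gamma)=\sum_w\big(3d_w+n(w)-2\big),$$
and declare $\Gamma'<\Gamma$ when $\ell(\Gamma')>\ell(\Gamma)$. This is a variant of the length function of \cite{O1}. Reading it as the degree of an ample line bundle replaces the analysis of graph surgeries carried out there.

\begin{lemma}\label{order}
If $y\in\Yb\setminus\Yt$, then $\Gamma(j(y))<\Gamma$.
\end{lemma}

\begin{proof}
Let $g:C\to\pr$ be the $(n+\mathfrak u)$-pointed map glued from $y$. The line bundle $\omega_C(\sum x_i)\otimes g^{\star}\cO(3)$ is ample. It has degree $3a+k-2$ on a connected subcurve of degree $a$ with $k$ markings and points of attachment. By Gathmann's condition, every isolated point of $g^{-1}(H)$ is a node or a marking, and so contributes $0$ to $\ell(\Gamma(g))$. Hence $\ell(\Gamma(g))$ is the degree of this line bundle on the union of the components mapping into $H$. That union contains the curves $C_w$ and at least one component of some $C_v$. Therefore
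$$\ell(\Gamma(g))>\sum_{w\text{ stable}}\big(3d_w+n(w)-2\big)=\ell(\Gamma)+\mathfrak u.$$
Forgetting a marking in $g^{-1}(H)$ removes a leg at an $H$-vertex. It changes nothing else in the tree, because stabilization can only contract a component inside $g^{-1}(H)$. So $\ell(\Gamma(j(y)))=\ell(\Gamma(g))-\mathfrak u>\ell(\Gamma)$.
\end{proof}

\begin{proposition}\label{cells}
The set $\F_\Gamma^+$ is locally closed, and with its reduced structure it is isomorphic to $[\Yt/\Aut\Gamma]$. Items (2), (3) and (4) hold.
\end{proposition}

\begin{proof}
Since $\Yt$ is dense in the proper stack $\Yb$, the closure of $\F_\Gamma^+$ is $j(\Yb)$. This is (3), and lemma \ref{order} gives (2).

The same lemma shows that $\Yt$ is the full preimage of the open substack $\mathcal U=\stack\setminus j(\Yb\setminus\Yt)$. So $[\Yt/\Aut\Gamma]\to\mathcal U$ is proper. It is fully faithful on $\mathbb C$-points, by the description of the points of $\Yt$. It is also unramified. Indeed, gluing is unramified, and on $\Yt$ the forgetful map contracts nothing. Moreover, a forgotten point $x_e$ cannot move to first order while $f$ stays constant: near it $f^{\star}H=d_ex_e$, and over $\mathbb C[\epsilon]/(\epsilon^2)$ the functions $(z-\epsilon c)^{d_e}$ and $z^{d_e}$ generate the same ideal only if $c=0$. Thus $[\Yt/\Aut\Gamma]\to\mathcal U$ is a proper monomorphism, that is, a closed immersion.

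For (4), let $\Gamma$ have $E$ edges, hence $E+1$ vertices, whose valencies add up to $n+2E$. The factor of $\Yt$ at $v$ has dimension $rd_v+r+n(v)-3$. The factor at $w$ has dimension $rd_w+r+n(w)-3$, decreased by $1$ if $w$ is stable, and increased by $1$ if $w$ is unstable of valency $1$. By lemma \ref{homogeneous},
\begin{align*}
\dim\Yt&=rd+(r-3)(E+1)+(n+2E)-\mathfrak s+\mathfrak u-(r-1)E\\
&=\dim\stack-(d+\mathfrak s-\mathfrak u).\qedhere
\end{align*}
\end{proof}

\subsection{The flow on a cell.}
Keeping the maps $f_w$ and the stabilizations of the pointed curves $C_v$ defines a torus invariant morphism
$$q:\Yt\to\mathcal B_\Gamma=\prod_v\Mb_{0,n(v)}\times\prod_w\Mb_{0,n(w)}(H,d_w).$$
In the other direction, a point $b$ of $\mathcal B_\Gamma$ determines a fixed point $\zeta(b)$ of $\Yt$. Keep the $f_w$ and send each $C_v$ to $p$. At each $x_e\in C_v$ attach a tail $\mathbb P^1$ by its point $\theta=0$, mark $\theta=\infty$, and map the tail by
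\begin{equation}\label{tail}
\theta\mapsto[1:\theta^{d_e}a_e],\qquad\text{where } f_w(x_e)=[0:a_e].
\end{equation}
(If $n(v)\leq2$, then $C_v$ is a point.) The isomorphism class of $\zeta(b)$ does not depend on the scaling of the vectors $a_e$. These vectors can be chosen in families \'etale locally on $\mathcal B_\Gamma$, which gives local sections of $q$. The sections agree on points, so they glue to a morphism $\zeta$ of coarse spaces.

The next lemma performs the blowups of \cite{KP} and \cite{O1} in a single step, and in families. Let $N=d!$.

\begin{lemma}\label{flow}
There is an $\Aut\Gamma$-equivariant morphism $\Phi:\mathbb A^1\times\Yt\to\Yt$ with $\Phi_t(y)=t^N\cdot y$ for $t\neq0$, and with $\Phi_0=\zeta\circ q$ on coarse spaces.
\end{lemma}

\begin{proof}
The $f_w$ are left unchanged. Let $[s_0:s]$, with $s=(s_1,\ldots,s_r)$, be the universal map on the universal curve $\mathcal C_v$. On $\mathbb A^1\times\mathcal C_v$, the map $[s_0:t^Ns]$ is undefined only along the loci $\{0\}\times x_e$. Let $z$ be a local equation of $x_e$ and let $m=d_e$. Near $x_e$ we may assume that $s_0=z^m$ and that $s$ is nowhere zero.

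Blow up the ideal $(z,t^{N/m})$, which is independent of the choice of $z$. The two charts are
$$z=t^{N/m}\eta\qquad\text{and}\qquad z\theta=t^{N/m},$$
so we obtain a family of nodal curves over $\mathbb A^1\times\Yt$. The map extends to these charts as $[\eta^m:s]$ and $[1:\theta^ms]$ respectively. The section $x_e$ lifts to $\eta=0$, with the same image in $H$ and the same contact order. Over $t=0$, the original curve maps to $p$ and the exceptional curves are the tails \eqref{tail}. Stabilizing this family of maps \cite{BM} gives $\Phi$. The construction is canonical and does not use the labels, so it is $\Aut\Gamma$-equivariant.
\end{proof}

\begin{proof}[Proof of item (1)]
Let $\F_\Gamma$ be the reduced substack of fixed maps in $\F_\Gamma^+$. By lemma \ref{flow}, the limit of $j(y)$ is $j(\zeta(q(y)))\in\F_\Gamma$. A fixed map is its own limit, so $\F_\Gamma$ is the image of $j\circ\zeta$, and is therefore closed and connected. The $\F_\Gamma$ are disjoint and cover the fixed locus, so they are its connected components. It follows that $\F_\Gamma^+$ is exactly the attracting set of $\F_\Gamma$, in the stack and in its coarse space. By proposition \ref{cells}, $\Phi_0$ descends to $\F_\Gamma^+$. Since $\F_\Gamma^+$ is reduced, the resulting morphism factors through $\F_\Gamma$.
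\end{proof}

\section{The cycles carried by the cells.}

In this section we prove item (6), the only part of theorem \ref{main} still outstanding.

\begin{lemma}\label{homotopy}
The morphism $q$ is smooth with connected fibers, and $q^{\star}:A^{\star}(\mathcal B_\Gamma)\to A^{\star}(\Yt)$ is onto.
\end{lemma}

\begin{proof}
Both stacks are smooth, so the local sections show that $q$ is smooth at each point $\zeta(b)$. The locus where $q$ is smooth is open and torus invariant, hence it is everything by lemma \ref{flow}. The paths $t\mapsto\Phi_t(y)$ join every point of the fiber over $b$ to $\zeta(b)$. Finally, homotopy invariance gives $\mathrm{id}=\Phi_1^{\star}=\Phi_0^{\star}=q^{\star}\zeta^{\star}$.
\end{proof}

\begin{proof}[Proof of item (6)]
The closed strata $\Mb^{\Delta}_{0,k}$, indexed by stable trees $\Delta$, span $A_{\star}(\Mb_{0,k})$, because the open strata are open in affine spaces. For each $w$, choose integral substacks $\sigma_w$ spanning the Chow groups of $\Mb_{0,n(w)}(H,d_w)$ as follows. If $w$ is unstable, take linear subspaces of $H$. If $w$ is stable, take the closed strata when $r=1$, and the cycles supplied by induction on $r$ when $r>1$. The classes chosen for stable $w$ are tautological by item (7). By corollary \ref{kunneth}, which applies also to $H=\Mb_{0,3}(H,0)$, the products
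$$\beta=\prod_v\Mb^{\Delta_v}_{0,n(v)}\times\prod_w g_w\sigma_w$$
span $A_{\star}(\mathcal B_\Gamma)$. Here the $g_w\in GL_r$ do not affect the classes, and we take them general.

The images $\xi=j(\zeta(\beta))$ span $A_{\star}(\F_\Gamma)$, and the locus flowing into $\xi$ is $\xi^+=j(q^{-1}(\beta))$. By lemma \ref{homotopy}, the $q^{-1}(\beta)$ are integral and span $A_{\star}(\Yt)$. So the $\xi^+$ span $A_{\star}(\F_\Gamma^+)$. By item (2) and excision, their closures span $A_{\star}(\stack)$.

It remains to describe these closures. The stabilization of $C_v$ lies in $\Mb^{\Delta_v}_{0,n(v)}$ exactly when $C_v$ can be cut at nodes into pieces arranged along $\Delta_v$. On $\Yt$ the nodes of $C_v$ do not map to $H$, so the pieces lie in spaces $\Mt^H_\alpha$, with multiplicity $0$ at the cuts. Let $\mathcal N_v$ be the fibered product over $\pr$ of the corresponding spaces $\Mb^H_\alpha$, with its reduced structure.

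We claim that $\mathcal N_v$ is irreducible. Build it one edge at a time. Each step forms $\X\times_\pr\X'$, where $\X$ and $\X'$ are irreducible, and the two evaluations are dominant and equivariant for the stabilizer of $H$. Over $\pr\setminus H$, translations trivialize both evaluations, so this part of the fibered product is irreducible. By lemma \ref{homogeneous}, the part over $H$ has dimension at most
$$(\dim\X-1)+(\dim\X'-1)-(r-1).$$
Every component has dimension at least $\dim\X+\dim\X'-r$, so none lies over $H$. This proves the claim. In particular, gluing maps $\mathcal N_v$ into $\Mb^H_{\alpha_v}$.

Let $\mathcal Z$ be the fibered product over $H$ of the $\mathcal N_v$ and the $g_w\sigma_w$ along $\Gamma$. It is proper and maps to $\Yb$, and its open part over $\Yt$ has image $q^{-1}(\beta)$. As the $g_w$ vary, the stacks $\mathcal Z$ form a family whose total space is the fibered product of the $\mathcal N_v$ and the $GL_r\times\sigma_w$. This total space is irreducible by lemma \ref{homogeneous}, with $GL_r$ acting on the first factor of $GL_r\times\sigma_w$. Its open part over $\Yt$ is therefore dense, and hence dense in the general fiber $\mathcal Z$. We conclude that $\overline{\xi^+}$ is the image of $\mathcal Z$. Substituting the inductive description of the $g_w\sigma_w$ gives the last assertion of (6).
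\end{proof}

\begin{thebibliography}{MM2}

\bibitem[AHR]{AHR} J. Alper, J. Hall, D. Rydh, {\it A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

\bibitem[BS]{BS} Y. Bae, J. Schmitt, {\it Chow rings of stacks of prestable curves II}, arXiv:2107.09192.

\bibitem[BM]{BM} K. Behrend, Yu. Manin, {\it Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. 85 (1996), 1--60.

\bibitem[CL]{CL} S. Canning, H. Larson, {\it On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str{\o}mme, {\it Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem[FP]{FP} W. Fulton, R. Pandharipande, {\it Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem[G]{G} A. Gathmann, {\it Absolute and relative Gromov-Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002), 171--203.

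\bibitem[GP]{GP} E. Getzler, R. Pandharipande, {\it The Betti numbers of $\Mb_{0,n}(r,d)$}, arXiv:math/0502525.

\bibitem[KP]{KP} B. Kim, R. Pandharipande, {\it The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

\bibitem[Kr]{Kr} A. Kresch, {\it Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem[Ma]{Ma} Yu. Manin, {\it Stable maps of genus zero to flag spaces}, arXiv:math/9801005.

\bibitem[MM1]{MM1} A. Musta\c{t}\v{a}, A. M. Musta\c{t}\v{a}, {\it Intermediate moduli spaces of stable maps}, Invent. Math. 167 (2007), 47--90.

\bibitem[MM2]{MM2} A. M. Musta\c{t}\v{a}, A. Musta\c{t}\v{a}, {\it The Chow ring of $\overline M_{0,m}(\mathbb P^n,d)$}, arXiv:math/0507464.

\bibitem[O1]{O1} D. Oprea, {\it Tautological classes on the moduli spaces of stable maps to $\mathbb P^r$ via torus actions}, arXiv:math/0404284.

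\bibitem[O2]{O2} D. Oprea, {\it The tautological rings of the moduli spaces of stable maps to flag varieties}, arXiv:math/0404280.

\bibitem[P]{P} R. Pandharipande, {\it The Chow ring of the nonlinear Grassmannian}, J. Algebraic Geom. 7 (1998), 123--140.

\bibitem[Se]{Se} G. Segal, {\it The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

\bibitem[So]{So} T. D. Song, {\it Topology of the Vakil--Zinger moduli space}, arXiv:2602.16103.

\bibitem[V]{V} A. Vistoli, {\it Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
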